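\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\hur}{\operatorname{hur}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title[Loop homotopy of $6$-manifolds]{Loop homotopy of $6$-manifolds and of sphere bundles over $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the loop space of every simply connected closed $6$-manifold with torsion-free homology is determined up to homotopy by the integral cohomology ring of the manifold. This fails in the presence of torsion, and in every higher dimension. We also decompose the loop space of every $S^n$-fibration, $n\geq 2$, over a simply connected closed $4$-manifold. This settles the cases over $S^4$ left open by Huang, and corrects his decomposition over $\CP^2$.
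\end{abstract}

\maketitle

\section{Introduction}
A closed manifold usually has more invariants than its loop space can detect. Simply connected closed $6$-manifolds were classified by Wall \cite{Wal}, Jupp \cite{Jup} and Zhubr \cite{Zhu}. For smooth manifolds with torsion-free homology the invariants are the cohomology ring, the Stiefel--Whitney class $w_2$ and the Pontryagin class $p_1$, and both characteristic classes can affect the homotopy type. On the loop side, Beben and Theriault \cite{BT1} showed that for a simply connected closed $4$-manifold $N$ the space $\Omega N$ depends only on the rank $d$ of $H^2(N)$. It is $S^3\times\Omega S^7$ for $d=0$, it is $S^1\times \Omega S^5$ for $d=1$, and for $d\geq2$
\[
\Omega N\simeq S^1\times\Omega(S^2\times S^3)\times\Omega\big(J\vee(J\wedge\Omega(S^2\times S^3))\big),\qquad J=\bigvee_{i=1}^{d-2}(S^2\vee S^3).
\]

Huang \cite{H1} took up the $6$-manifolds $M$ which are sphere bundles of rank $3$ vector bundles over $N$. His main theorem asserts that $\Omega M\simeq \Omega S^2\times\Omega N$ when $d\geq1$, so that $\Omega M$ is determined by the cohomology of $M$. When $d=0$ the group $\pi_3(M)$ is cyclic, say $\ZZ/k$. Using work with Theriault \cite{HT}, he decomposed $\Omega M$ when $k$ is odd or $k=2^r$ with $r\geq 3$, and left the other positive even values open. Bundles of higher rank were treated in \cite{H2}, and highly connected bases by Shen \cite{She}. Beyond sphere bundles, Basu, Chenery, Huang, Stanton and Theriault \cite{BCHST} recently decomposed the loop spaces of simply connected $6$-dimensional Poincar\'e duality complexes with $H_2\cong\ZZ^{\oplus2}$, under a retraction hypothesis which holds away from $2$ and $3$.

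We extend the results of \cite{H1} in two ways. First we give the decomposition for all $d$ and all spherical fibrations. Then we prove cohomological rigidity after looping with no bundle structure at all. No localization is needed for either.

Write $S^3\{k\}$ for the homotopy fibre of the degree $k$ map of $S^3$, and $P_k$ for the total space of the principal $S^3$-bundle over $S^4$ with Euler number $k$. Put $C_2=S^1$ and $C_3=\ast$.

\begin{theorem}\label{decomthm}
Let $N$ be a simply connected closed $4$-manifold with second Betti number $d\geq 0$, and let $S^n\to M\stackrel{p}{\to}N$ be any fibration with $n\geq2$. Then $\Omega p$ has a right homotopy inverse, and so
\[
\Omega M\simeq\Omega S^n\times\Omega N,
\]
with exactly the following two exceptions.
\begin{itemize}
\item $n\in\{2,3\}$, $d=1$ and $\pi_4(M)=0$. In this case
\[
\Omega M\simeq C_n\times S^1\times\Omega SU(3).
\]
For the sphere bundle of a rank $3$ vector bundle $\xi$, this occurs precisely when $p_1(\xi)\equiv 5x^2 \pmod 8$, where $x$ generates $H^2(N)$.
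\item $n\in\{2,3\}$, $d=0$ and $\pi_3(M)$ has finite order $k=2^rm$, with $m$ odd. In this case
\[
\Omega M\simeq
\begin{cases}
C_n\times S^3\{k\}\times\Omega S^7 & \text{if } r\neq 1,2,\\
C_n\times S^3\{m\}\times\Omega P_{2^r} & \text{if } r=1,2,
\end{cases}
\]
and $\Omega P_2$ and $\Omega P_4$ are indecomposable after localization at $2$.
\end{itemize}
\end{theorem}

The first exception shows that the case $d=1$ of \cite[Theorem 1.1]{H1}, which is repeated in \cite{H2} and \cite{She}, is not correct as stated. The flag manifold $SU(3)/T^2$ is a linear $S^2$-bundle over $\CP^2$. Its fourth homotopy group is $\pi_4(SU(3))=0$, whereas that statement would give $\ZZ/2$. We locate the gap in Subsection \ref{subsec: d=1}. The correct classification follows at once from Theorem \ref{decomthm}.

\begin{corollary}
Let $M$ and $M'$ be total spaces of $S^2$-fibrations over simply connected closed $4$-manifolds. Then $\Omega M\simeq\Omega M'$ if and only if $\pi_i(M)\cong\pi_i(M')$ for $i=2,3,4$. \qed
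\end{corollary}

Thus even for sphere bundles the cohomology groups do not determine the loop space. Our second main result says that the cohomology ring does, and for all torsion-free $6$-manifolds.

\begin{theorem}\label{rigidthm}
Let $M$ and $M'$ be simply connected closed $6$-manifolds, smooth or topological, with torsion-free homology. If $H^\ast(M;\ZZ)\cong H^\ast(M';\ZZ)$ as graded rings, then
\[
\Omega M\simeq\Omega M'.
\]
\end{theorem}

So neither $w_2$ nor $p_1$ has any further effect after looping. Examples \ref{torsionex} and \ref{dimex} show that the theorem becomes false if torsion is allowed, or if $6$ is replaced by any larger dimension.

The proof rests on a dichotomy. Suppose that the Betti numbers satisfy $b_3(M)=0$ and $b_2(M)\geq2$. If $Sq^2$ is injective on $H^2(M;\FF_2)$, then $M\simeq M'$ already. If it is not, we find a special quadratic relation in $H^\ast(M)$ and use it to show that the top cell of $M$ is integrally inert. An inert top cell can then be exchanged for that of $M'$ without changing the loop space. The passage to circle and torus bundles comes from \cite{BT1, H1, BCHST}, and the use of a retraction onto a sphere to prove inertness comes from Theriault \cite{The}; see also \cite{BCHST}. The new point is to construct the retraction integrally.

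The sections are arranged as follows. Section \ref{sec: prelim} reduces the cases $d\leq 1$ to $S^3$-bundles over spheres, and Section \ref{sec: d=0} treats $d=0$. In Section \ref{sec: pf1} we prove Theorem \ref{decomthm} and discuss bases which are not simply connected. Section \ref{sec: attach} compares the top cells of two $6$-manifolds with the same cohomology ring, Section \ref{sec: inert} proves inertness, and Section \ref{sec: pf2} proves Theorem \ref{rigidthm}. Coefficients are integral unless indicated. Homotopy groups of spheres are taken from \cite{Tod}, and $\eta_i:S^{i+1}\to S^i$ denotes the Hopf map or its suspension.

\section{Spherical fibrations over $S^4$ and $\CP^2$}\label{sec: prelim}
Let $Y$ be simply connected with $\pi_2(Y)\cong\ZZ^{\oplus \ell}$, and let $Y\langle2\rangle$ be its $2$-connected cover. Multiplying the adjoints of a basis of $\pi_2(Y)$ with the looped covering map gives a homotopy equivalence
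\begin{equation}\label{covereq}
(S^1)^\ell\times\Omega (Y\langle2\rangle)\stackrel{\simeq}{\longrightarrow}\Omega Y .
\end{equation}

\begin{lemma}\label{coverlemma}
In the situation of Theorem \ref{decomthm}, suppose that $d\leq 1$ and $n\in\{2,3\}$. Then $X=M\langle2\rangle$ lies in a homotopy fibration $S^3\to X\to S^{4+d}$, and
\[
\Omega M\simeq C_n\times (S^1)^d\times\Omega X .
\]
\end{lemma}
\begin{proof}
The manifold $N$ is homotopy equivalent to $S^4$ or $\CP^2$, so $N\langle2\rangle\simeq S^{4+d}$ and $\pi_3(N)=0$. Hence the homotopy fibre of $M\langle2\rangle\to N\langle2\rangle$ is $S^n\langle2\rangle\simeq S^3$, and $\pi_2(M)\cong\pi_2(S^n)\oplus\ZZ^{\oplus d}$. Now apply (\ref{covereq}).
\end{proof}

Let $G=S^3$ be the group of unit quaternions. For $\alpha,\beta\in\pi_j(BG)$, let $X(\alpha,\beta)\to S^j$ be the $S^3$-bundle associated with $(\alpha,\beta):S^j\to BG\times BG$ and the action $(g,g')\cdot x=gxg'^{-1}$. The universal bundle of this kind is the diagonal $BG\to BG\times BG$. So $X(\alpha,\beta)$ is the homotopy equalizer of $\alpha$ and $\beta$. The next lemma is standard; for $j=4$ see \cite[Section 3]{KS}.

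\begin{lemma}\label{linearlemma}
For $j=4,5$, every $S^3$-fibration over $S^j$ is fibre homotopy equivalent to some $X(\alpha,\beta)$.
\end{lemma}
\begin{proof}
Let $SG(4)$ be the monoid of degree one self-maps of $S^3$. Since $Spin(4)=G\times G$, it is enough to show that $\pi_{j-1}(SO(4))\to\pi_{j-1}(SG(4))$ is onto. Both spaces fibre over $S^3$ by evaluation, with a common section. On the fibres the induced map is $J:\pi_{j-1}(SO(3))\to\pi_{j+2}(S^3)$. If $\rho$ generates $\pi_3(SO(3))$, then $J(\rho)$ generates $\pi_6(S^3)\cong\ZZ/12$, and $J(\rho\eta_3)=J(\rho)\eta_6$ generates $\pi_7(S^3)\cong\ZZ/2$.
\end{proof}

\section{The case when $d=0$}\label{sec: d=0}
Let $\iota$ generate $\pi_4(BG)$. The Whitehead square $[\iota,\iota]$ generates $\pi_7(BG)\cong\ZZ/12$ \cite{Jam}. By Hilton's formula \cite{Hil}, one of the generators $\omega=\pm[\iota,\iota]$ satisfies
\begin{equation}\label{hiltoneq}
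(a\iota)\circ h=a(\iota\circ h)+\binom a2H(h)\,\omega
\end{equation}
for all $a\in\ZZ$ and $h\in\pi_7(S^4)$, where $H$ is the Hopf invariant. Identify $\Omega BG$ with $G$ and put $\varphi=\Omega\omega:\Omega S^7\to G$. Powers of $\varphi$ are taken pointwise.

\begin{lemma}\label{powerlemma}
For every integer $c$ we have $\Omega(c\omega)\simeq\varphi^c$. In particular $\varphi^{12}$ is null homotopic.
\end{lemma}
\begin{proof}
Write $\omega=\iota\circ\Sigma\omega'$ with $\omega'\in\pi_6(S^3)$. Then $[\omega,\omega]=[\iota,\iota]\circ\Sigma(\omega'\wedge\omega')$, and
\[
\omega'\wedge\omega'=\pm\Sigma^3\omega'\circ\Sigma^6\omega'\in\pi_{12}(S^6)\cong\ZZ/2 .
\]
The element $\Sigma^6\omega'\in\pi_{12}(S^9)\cong\ZZ/24$ is killed by $12$, and so is divisible by $2$. Hence $[\omega,\omega]=0$.

It follows that any two classes $\alpha,\beta\in\pi_7(BG)$ extend to a map $\kappa:S^7\times S^7\to BG$, whose restriction to the diagonal is $\alpha+\beta$. The looped diagonal is the product of the two looped inclusions, and $\Omega\kappa$ is an $H$-map. Therefore $\Omega(\alpha+\beta)\simeq\Omega\alpha\cdot\Omega\beta$.
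\end{proof}

Define $E(k,c)$ to be the homotopy pullback of
\[
G\xrightarrow{\ x\mapsto x^k\ }G\xleftarrow{\ \varphi^c\ }\Omega S^7 .
\]
There is a homotopy fibration $S^3\{k\}\to E(k,c)\to\Omega S^7$, which is trivial when $12$ divides $c$.

\begin{proposition}\label{modelprop}
Let $S^3\to X\to S^4$ be a homotopy fibration with $\pi_3(X)\cong\ZZ/k$, where $k\geq0$. Then $\Omega X\simeq E(k,0)$ if $k$ is odd, and $\Omega X\simeq E(k,3k/2)$ if $k$ is even. In particular $\Omega X\simeq\Omega P_k$ depends only on $k$.
\end{proposition}
\begin{proof}
By Lemma \ref{linearlemma} we may take $X=X(a\iota,b\iota)$. Then $\pi_3(X)\cong\ZZ/(a-b)$, and after exchanging $a$ and $b$ if necessary we have $k=a-b$. The space $\Omega X$ is the homotopy equalizer of $\Omega(a\iota),\Omega(b\iota):\Omega S^4\to G$.

Let $j$ be any integer. Adding a suspension to the Hopf map, we obtain $h\in\pi_7(S^4)$ with $H(h)=1$ and $\iota\circ h=j\omega$. The product of the suspension map $S^3\to\Omega S^4$ with $\Omega h$ is a homotopy equivalence $G\times\Omega S^7\to\Omega S^4$. By (\ref{hiltoneq}) and Lemma \ref{powerlemma}, in these coordinates the $H$-map $\Omega(a\iota)$ is homotopic to
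\[
(x,y)\longmapsto x^a\varphi(y)^{c_a},\qquad c_a=aj+\binom a2,
\]
and likewise for $b$.

A homotopy equalizer of two maps to $G$ does not change if both are multiplied by the same map. Multiply on the left by $x^{-b}$ and on the right by $\varphi(y)^{-c_a}$. The two maps become $x^k$ and $\varphi(y)^c$, so $\Omega X\simeq E(k,c)$, where
\[
c=c_b-c_a=-\tfrac12\,k\,(2j+a+b-1).
\]
As $j$ varies, $2j+a+b-1$ takes every value congruent to $k-1$ modulo $2$. Choose the value $0$ if $k$ is odd, and $-3$ if $k$ is even.
\end{proof}

\begin{proposition}\label{splitprop}
Let $k=2^rm\geq1$ with $m$ odd. Then $\Omega P_k\simeq S^3\{k\}\times\Omega S^7$ if $r\neq1,2$, and $\Omega P_k\simeq S^3\{m\}\times\Omega P_{2^r}$ if $r=1,2$.
\end{proposition}
\begin{proof}
The first assertion follows from Proposition \ref{modelprop}, since $12$ divides $3k/2$ when $r\geq3$.

For the second, put $c=3\cdot2^{r-1}$. The $m$-th power map on the middle copy of $G$ induces a map $\lambda:E(2^r,c)\to E(k,cm)$ over $\Omega S^7$. Similarly the $2^r$-th power map induces $S^3\{m\}\to S^3\{k\}$, and we let $\mu$ be its composite with the fibre inclusion into $E(k,cm)$.

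At a prime not dividing $m$, the map $\lambda$ is an equivalence and $S^3\{m\}$ is contractible. At a prime dividing $m$, the maps $E(2^r,c)\to\Omega S^7$ and $S^3\{m\}\to S^3\{k\}$ are equivalences. There $\lambda$ is a section of $E(k,cm)\to\Omega S^7$ and $\mu$ is the inclusion of the fibre. Hence $\mu_\ast+\lambda_\ast$ is an isomorphism on homotopy groups at every prime. Since $E(k,cm)\simeq\Omega P_k$ is an $H$-space and $E(2^r,c)\simeq \Omega P_{2^r}$, the product of $\mu$ and $\lambda$ is the required equivalence.
\end{proof}

\begin{proposition}\label{indecprop}
For $k=2$ and $k=4$, the $2$-localization of $\Omega P_k$ is not a product of two non-contractible spaces.
\end{proposition}
\begin{proof}
The homology Serre spectral sequence of $\Omega S^3\to\Omega P_k\to\Omega S^4$ is multiplicative. It has $E^2=\ZZ[v]\otimes\ZZ[u]$ with $|v|=3$, $|u|=2$ and $d^3v=\pm ku$. So $E^4=\ZZ[v^2,u]/(ku)$ lies in even degrees and equals $E^\infty$. In particular $H_6(\Omega P_k)\to H_6(\Omega S^4)\cong\ZZ$ is onto with finite kernel. With mod $2$ coefficients the spectral sequence collapses. Hence the algebra $H^\ast(\Omega P_k;\FF_2)$ is generated by classes of even degree and one class of degree $3$.

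Localize at $2$ and suppose that $\Omega P_k\simeq A\times B$. We may assume that $\pi_2(A)\cong\ZZ/k$. Then $H^3(A;\FF_2)$ is nonzero and consists of indecomposables, so $H^\ast(B;\FF_2)$ has no generator of odd degree. Thus $H_\ast(B;\ZZ_{(2)})$ is free.

Assume that $B$ is not contractible. Its first nonzero homotopy group is then free. As $P_k$ is rationally $S^7$, this group is $\pi_6(B)\cong H_6(B)\cong\ZZ_{(2)}$. It is a summand of $H_6(\Omega P_k;\ZZ_{(2)})$ with finite complement, so it maps onto $H_6(\Omega S^4;\ZZ_{(2)})$. This means that some $h\in\pi_7(S^4)$ of odd Hopf invariant lifts to $P_k$, that is, $(k\iota)\circ h=0$. By (\ref{hiltoneq}),
\[
kj+\binom k2H(h)\equiv0\pmod{12}
\]
for some $j$. But $k$ divides $12$, and the left side is congruent to $k/2$ modulo $k$. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{decomthm}}\label{sec: pf1}
In the two exceptional situations, $\pi_4(S^n)$ and $\pi_3(S^n)$ respectively do not embed in the corresponding homotopy group of $M$. So there is no splitting there. We prove the remaining assertions according to the value of $d$.

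\subsection{Case I: $d\geq2$}
The inclusion of the $2$-skeleton $\bigvee_{d}S^2\to N$ has a right homotopy inverse after looping \cite[Theorem 4.5]{BT1}; see also \cite[Section 4]{BT2}. This inclusion lifts to $M$ because $S^n$ is simply connected. Hence $\Omega p$ has a right homotopy inverse.

\subsection{Case II: $d=1$}\label{subsec: d=1}
We may take $N=\CP^2$. The inclusion $S^2\to N$ lifts to $M$. So by (\ref{covereq}) the map $\Omega p$ has a right homotopy inverse if the Hopf map $S^5\to N$ lifts, that is, if $\partial:\pi_5(N)\to\pi_4(S^n)$ vanishes.

This is clear for $n\geq5$. For $n=4$, elements in the image of $\partial$ have trivial Whitehead product with the identity class $\iota_4$ of the fibre. Since $[\iota_4,\iota_4]$ has infinite order, $\partial=0$.

Let $n\in\{2,3\}$. Then $\pi_4(S^n)\cong\ZZ/2$ and $\pi_4(N)=0$, so $\partial\neq0$ if and only if $\pi_4(M)=0$. Suppose this holds. By Lemmas \ref{coverlemma} and \ref{linearlemma}, $M\langle2\rangle\simeq X(\alpha,\beta)$ with $\alpha,\beta\in\pi_5(BG)\cong\ZZ/2$. This bundle has no section, so $\alpha\neq\beta$ and exactly one of them is zero. Therefore $X(\alpha,\beta)$ is the nontrivial principal $S^3$-bundle over $S^5$, which is $SU(3)$. Lemma \ref{coverlemma} gives the stated decomposition.

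Finally let $\xi$ be a rank $3$ vector bundle. Since $H^3(N)=0$, its sphere bundle is the projectivization of a complex rank $2$ bundle $V$. If $V$ has Chern classes $c_1x$ and $c_2x^2$, then $p_1(\xi)=(c_1^2-4c_2)x^2$. The space $M\langle2\rangle$ is the unit sphere bundle of the pullback of $V$ to $S^5$. Hence $\pi_4(M)=0$ if and only if this pullback is nontrivial, that is, $V$ does not extend over $\CP^3$. Complex rank $2$ bundles over $\CP^2$ are determined by their Chern classes, and $(c_1,c_2)$ is realized over $\CP^3$ if and only if $c_1c_2$ is even \cite{AR}. As $c_1c_2$ is odd exactly when $c_1^2-4c_2\equiv5\pmod 8$, this case is complete.

We can now see the gap in \cite{H1}. The proof of Lemma 2.2 there takes the projection $S^5\to\CP^2$ to be compatible with the coactions of the top cells. However, the composite $S^5\to\CP^2\to\CP^2\vee S^4$ has an additional Whitehead product term, because $x\cdot x^2\neq0$ in $\CP^3$. This term need not vanish in $BSO(3)$.

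\subsection{Case III: $d=0$}
We may take $N=S^4$. If $n\geq4$, or if $\pi_3(M)$ is infinite, then $\partial:\pi_4(S^4)\to\pi_3(S^n)$ vanishes and $p$ has a section. Otherwise Lemma \ref{coverlemma} and Proposition \ref{modelprop} give $\Omega M\simeq C_n\times\Omega P_k$. Propositions \ref{splitprop} and \ref{indecprop} then finish the proof of Theorem \ref{decomthm}. \qed

\subsection{Bases which are not simply connected}
Huang asks in \cite{H2} for the loop homotopy types of sphere bundles over $4$-manifolds with nilpotent fundamental group. Let $S^n\to M\to N$ be a fibration with $n\geq2$ over any closed connected $4$-manifold, and put $\pi=\pi_1(N)$. Then $\Omega M\simeq\pi\times\Omega\widetilde M$, and the universal covers form a fibration $S^n\to\widetilde M\to\widetilde N$. If $\pi$ is finite, Theorem \ref{decomthm} applies to it with $d=|\pi|\chi(N)-2$. For infinite groups we have the following.

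\begin{proposition}
Suppose that $\pi$ is infinite. If $n=2$, suppose also that $H^2(\pi;\ZZ\pi)$ is free abelian. Then $\Omega M\simeq\Omega S^n\times\Omega N$.
\end{proposition}
\begin{proof}
It suffices to find a section over $\widetilde N$. This $4$-manifold is not compact, so its cohomology with any coefficients vanishes above degree $3$. There is thus no obstruction if $n\geq3$. If $n=2$, the only obstruction is the Euler class in $H^3(\widetilde N)$. It is killed by $2$, since the Thom class has odd degree.

By Poincar\'e duality $H_2(\widetilde N)\cong H^2(N;\ZZ\pi)$, so there is an exact sequence of abelian groups
\[
0\to H^2(\pi;\ZZ\pi)\to H_2(\widetilde N)\to\operatorname{Hom}(\pi_2(N),\ZZ\pi).
\]
The image of the last map is a countable subgroup of a product of copies of $\ZZ$, and hence is free \cite{Spe}. So $H_2(\widetilde N)$ is free, $H^3(\widetilde N)$ is torsion-free, and the Euler class vanishes.
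\end{proof}

A finitely generated nilpotent group is virtually a Poincar\'e duality group, so for it $H^2(\pi;\ZZ\pi)$ is $0$ or $\ZZ$. This answers the question for closed $N$ and $n\geq2$. We do not know whether the hypothesis on $H^2(\pi;\ZZ\pi)$ can be dropped in general.

\section{The attaching map of the top cell}\label{sec: attach}
For a closed manifold $M$, let $\overline M$ be the complement of an open ball. For a simply connected space $Y$, let
\[
\hur:\pi_5(Y)\cong\pi_4(\Omega Y)\longrightarrow H_4(\Omega Y)
\]
be the Hurewicz homomorphism. We use the Adams--Hilton model \cite{AH}, a free chain algebra which computes loop space homology. A model of $Y\cup_fe^6$ is obtained from a model of $Y$ by adjoining one generator, whose differential may be any cycle representing $\hur(f)$. The inclusion of models induces the map $H_\ast(\Omega Y)\to H_\ast(\Omega(Y\cup_fe^6))$.

\begin{lemma}\label{exchangelemma}
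Let $Y$ be a simply connected finite complex, and let $f,f'\in\pi_5(Y)$ satisfy $\hur(f)=\hur(f')$. If the inclusion $i:Y\to Y\cup_fe^6$ has a right homotopy inverse after looping, then $\Omega(Y\cup_fe^6)\simeq\Omega(Y\cup_{f'}e^6)$.
\end{lemma}
\begin{proof}
Let $i'$ be the inclusion of $Y$ in $Y\cup_{f'}e^6$. The same extension of a model of $Y$ serves for both mapping cones. Hence $(\Omega i')_\ast=\Theta\circ(\Omega i)_\ast$ in integral homology, for some isomorphism $\Theta$. If $s$ is a right homotopy inverse of $\Omega i$, then $\Omega i'\circ s$ induces $\Theta$. A homology isomorphism between connected $H$-spaces is a homotopy equivalence.
\end{proof}

For the rest of this section, $M$ is a simply connected closed smooth $6$-manifold with torsion-free homology, $b_3(M)=0$ and $b_2(M)=\ell$. Then $\overline M$ is homotopy equivalent to a complex $K$ obtained by attaching $\ell$ cells of dimension $4$ to $L=\bigvee_{i=1}^\ell S^2$.

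Let $\sigma_1,\dots,\sigma_\ell\in\pi_2(L)$ be the inclusions, and let $x_1,\dots,x_\ell$ be the dual basis of $H^2(M)$. Any basis can be obtained in this way. Evaluating cup products on the $4$-cell of $L\cup_\gamma e^4$ gives a perfect pairing
\[
\langle\ ,\ \rangle:\Sym^2H^2(M)\otimes\pi_3(L)\longrightarrow\ZZ .
\]
Under it the monomials $x_i^2$ and $x_ix_j$ $(i<j)$ are dual to $\sigma_i\eta_2$ and $[\sigma_i,\sigma_j]$. The attaching homomorphism $\partial:H_4(K)\cong\pi_4(K,L)\to\pi_3(L)$ is dual to the multiplication $\Sym^2H^2(M)\to H^4(M)$.

\begin{proposition}\label{attachprop}
Let $M'$ be another such manifold, with $H^\ast(M')\cong H^\ast(M)$ as graded rings. Then there are $f,f'\in\pi_5(K)$ such that
\[
(M,\overline M)\simeq(K\cup_fe^6,K),\qquad M'\simeq K\cup_{f'}e^6,\qquad \hur(f)=\hur(f').
\]
If $Sq^2$ is injective on $H^2(M;\FF_2)$, then $M\simeq M'$.
\end{proposition}
\begin{proof}
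Let $f$ attach the top cell of $M$. By the description of $\partial$, the ring isomorphism is induced in degrees $2$ and $4$ by a homotopy equivalence $K\simeq\overline{M'}$. So we may write $M'\simeq K\cup_{f'}e^6$, with the top cell oriented so that $f$ and $f'$ define the same cup product pairing $H^2(K)\otimes H^4(K)\to\ZZ$. Let $D:H^4(K)\to\pi_2(K)$ be the isomorphism given by this pairing. We will modify $f'$.

\emph{Step 1: the permitted modifications.}
A class $y\in H^4(K)$ determines a map $K/L\to S^4$. Composing it with the coaction gives $c_y:K\to K\vee S^4$. We have $\pi_5(K\vee S^4)\cong\pi_5(K)\oplus\pi_2(K)\oplus\pi_5(S^4)$, where the middle summand consists of Whitehead products with $\iota_4$. In a mapping cone the last two summands are detected by the cup product and by $Sq^2$. Fixing the sign of $D$ suitably, we get
\begin{equation}\label{coactioneq}
c_y\circ f=f+[Dy,\iota_4]+\epsilon(y)\eta_4,\qquad c_y\circ f'=f'+[Dy,\iota_4]+\epsilon'(y)\eta_4,
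\end{equation}
where $\epsilon(y)$ and $\epsilon'(y)$ are the values of $Sq^2y$ on $M$ and on $M'$.

For $\beta\in\pi_4(L)$, the map $(1,\beta)\circ c_y:K\to K$ is the identity on homology, so it is a homotopy equivalence. Without changing the homotopy type of $K\cup_{f'}e^6$, or $D$ or $\epsilon'$, we may therefore make the replacement
\begin{equation}\label{moveeq}
f'\longmapsto f'+[Dy,\beta]+\epsilon'(y)\,\beta\eta_4 .
\end{equation}
Let $\mathcal W\subseteq\pi_5(K)$ be the subgroup generated by the products $[\sigma,\beta]$ with $\sigma\in\pi_2(L)$ and $\beta\in\pi_4(L)$.

\emph{Step 2: the difference $f'-f$.}
By the triad theorem of Blakers and Massey \cite{BM}, $\pi_5(K,L)$ is generated by the relative Whitehead products $[\sigma,\chi]$ and the composites $\chi\eta$, where $\sigma\in\pi_2(L)$ and $\chi\in\pi_4(K,L)$. The map $c_y$ sends these to $\pm y(\chi)[\sigma,\iota_4]$ and $y(\chi)\eta_4$ in $\pi_5(K\vee S^4,K)$. Since (\ref{coactioneq}) holds for every $y$, the image of $f'-f$ in $\pi_5(K,L)$ is $\chi\eta$ for a class $\chi$ with $y(\chi)\equiv\epsilon'(y)-\epsilon(y)\pmod 2$.

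By exactness $(\partial\chi)\eta_3=0$ in $\pi_4(L)$. Hilton's theorem \cite{Hil} shows that composition with $\eta_3$ embeds $\pi_3(L)\otimes\ZZ/2$ in $\pi_4(L)$. So $\partial\chi$ is divisible by $2$. Put $Q=S^3\cup_2e^4$. There is then a map $\zeta:(Q,S^3)\to(K,L)$ which carries the $4$-cell to $\chi$. Let $\widetilde\eta\in\pi_5(Q)$ be a coextension of $\eta_3$, so that it projects to $\eta_4$ on the top cell. Then $f'-f-\zeta\widetilde\eta$ comes from $\pi_5(L)$.

By Hilton's theorem again, $\pi_5(L)$ is generated by three kinds of elements: the composites $\gamma\eta_3\eta_4$ with $\gamma\in\pi_3(L)$, the composites $[\sigma,[\sigma',\sigma'']]\eta_4=\pm[\sigma,[\sigma',\sigma'']\eta_3]$, and fourfold Whitehead products of classes in $\pi_2(L)$. Those of the second kind lie in $\mathcal W$, and so do those of the third kind by the Jacobi identity. Hence, for some $\gamma\in\pi_3(L)$,
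\begin{equation}\label{diffeq}
f'-f\equiv\zeta\widetilde\eta+\gamma\eta_3\eta_4\pmod{\mathcal W}.
\end{equation}

\emph{Step 3: Hurewicz images.}
Since $D$ is onto, repeated use of (\ref{moveeq}) arranges that
\[
f'-f=\zeta\widetilde\eta+\gamma\eta_3\eta_4+\beta\eta_4
\]
for some $\beta\in\pi_4(L)$. The last two terms are killed by $\hur$, because $H_4(\Omega S^4)=0$.

The model of $Q$ has generators $u$ and $v$ of degrees $2$ and $3$, with $dv=\pm2u$. So $H_4(\Omega Q)\cong\ZZ/2$ is generated by $u^2$. The quadratic part of the Adams--Hilton differential is dual to the cup product. Thus $\hur(\widetilde\eta)\neq0$ would mean that the generator $z\in H^3(Q\cup_{\widetilde\eta}e^6;\FF_2)$ has nonzero square. But $z^2=Sq^1Sq^2z=0$, as there is no $5$-cell. Hence $\hur(\widetilde\eta)=0$, and $\hur(f)=\hur(f')$.

\emph{Step 4: the case when $Sq^2$ is injective.}
The groups $H^2(K;\FF_2)$ and $H^4(K;\FF_2)$ have the same dimension, so every class in the latter is a square. Since $Sq^2(x^2)=0$ for integral classes $x$ of degree $2$, we get $\epsilon=\epsilon'=0$. The term $\zeta\widetilde\eta$ may therefore be omitted from (\ref{diffeq}), and (\ref{moveeq}) allows us to change $f'$ by any element of $\mathcal W$. It remains to show that $\gamma\eta_3\eta_4\in\mathcal W$.

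The quotient of $\pi_3(L)$ by all Whitehead products is $H_2(L)\otimes\ZZ/2$. The composite of $\partial$ with this quotient map is dual to $Sq^2$, and so is onto. Hence $\pi_3(K)$ is generated by Whitehead products, and we may assume that $\gamma=[\sigma,\sigma']$. The formula of Barcus and Barratt \cite{BB} reads
\[
[\sigma,\sigma'\eta_2]=[\sigma,\sigma']\eta_3\pm[\sigma',[\sigma,\sigma']].
\]
Composing with $\eta_4$ gives $\gamma\eta_3\eta_4=[\sigma,\sigma'\eta_2\eta_3]+[\sigma',\gamma\eta_3]\in\mathcal W$. So we can arrange that $f'=f$.
\end{proof}

\section{Inertness of the top cell}\label{sec: inert}
The top cell of a simply connected closed manifold $M$ is called \emph{inert} if $\Omega\overline M\to\Omega M$ has a right homotopy inverse. The goal of this section is the following.

\begin{proposition}\label{inertprop}
Let $M$ be a simply connected closed smooth $6$-manifold with torsion-free homology, $b_3(M)=0$ and $b_2(M)=\ell\geq2$. If $Sq^2$ is not injective on $H^2(M;\FF_2)$, then the top cell of $M$ is inert.
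\end{proposition}

We need three lemmas. In the first two, $M$ is as in the proposition.

\begin{lemma}\label{relationlemma}
There are a basis $x_1,\dots,x_\ell$ of $H^2(M)$ and an element
\[
q=\sum_{i\leq j}q_{ij}x_ix_j\in\Sym^2H^2(M),\qquad \gcd(q_{ij})=1,
\]
such that $q$ maps to zero in $H^4(M)$, and each term $q_{ij}x_ix_j$ maps to zero in $H^4(M;\FF_2)$.
\end{lemma}
\begin{proof}
Put $S=\Sym^2H^2(M)$, and let $s$ be its rank. Let $I\subseteq S$ and $\overline I\subseteq S/2S$ be the kernels of the multiplication maps to $H^4(M)$ and $H^4(M;\FF_2)$. Then $I$ is a direct summand of rank at least $s-\ell$. Let
\[
R=\{z\in H^2(M;\FF_2)\mid z\cdot H^2(M;\FF_2)=0\},\qquad r=\dim R .
\]
By Poincar\'e duality, $R$ is the annihilator of the image of $S/2S$ in $H^4(M;\FF_2)$. So $\dim\overline I=s-\ell+r$, and $I/2I$ has codimension at most $r$ in $\overline I$.

Every basis of $H^2(M;\FF_2)$ lifts to a basis of $H^2(M)$. We choose one for which $\overline I$ contains $r+1$ distinct monomials. If $r=0$, use the hypothesis on $Sq^2$ to take $x_1$ with $x_1^2\equiv0\pmod2$. If $r\geq1$, let $x_1,\dots,x_r$ reduce to a basis of $R$, and take $x_1^2,\dots,x_r^2$ and $x_1x_2$. This uses $\ell\geq2$.

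The span of these monomials contains a nonzero element of $I/2I$. Lift it to $I$ and divide by the greatest common divisor of its coefficients, which is odd. The result is the required $q$.
\end{proof}

Use this basis to form $L\subseteq K\simeq\overline M$ as in Section \ref{sec: attach}. Let $T=(S^1)^\ell$, and let $Z\to M$ be the principal $T$-bundle with Chern classes $x_1,\dots,x_\ell$. Then $Z\simeq M\langle2\rangle$ is a closed smooth manifold of dimension $\ell+6$. Write $Z_L\subseteq Z_K$ for the induced bundles over $L$ and $K$.

\begin{lemma}\label{retractlemma}
There is a map $Z_K\to S^3$ which is surjective on $\pi_3$.
\end{lemma}
\begin{proof}
Fix a base point $z_0\in Z_L$, and identify $\pi_3(Z_L)$ with $\pi_3(L)$. A map $g:Z_L\to S^3$ which equals $1$ on the orbit $Tz_0$ defines a based map
\[
g^\sharp:Z_L\longrightarrow\Map(T,S^3),\qquad g^\sharp(z)(t)=g(tz).
\]
For $\gamma\in\pi_3(L)$ put $o(g,\gamma)=g^\sharp_\ast(\gamma)$. This is additive in $\gamma$, and also in $g$ under pointwise multiplication. It lies in
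\[
\pi_3(\Map(T,S^3))=\ZZ\{\iota_3\}\oplus\pi_3(\Map_\ast(T,S^3)),
\]
where the summands come from the constant maps and the based maps.

A $4$-cell of $K$ with attaching map $\gamma$ contributes a copy of $D^4\times T$ to $Z_K$. It is attached by $(s,t)\mapsto t\gamma(s)$, with $\gamma$ lifted to $Z_L$. So $g$ extends over it if $o(g,\gamma)=0$.

We now associate a map $g_{ij}$ with each monomial. Let $B_{ii}=S^2$, and let $B_{ij}=\CP^\infty\vee\CP^\infty$ for $i<j$. Let $Z_{ij}\to B_{ij}$ be the canonical principal $T_{ij}$-bundle, where $T_{ii}=S^1$ and $T_{ij}=S^1\times S^1$. In both cases $Z_{ij}\simeq S^3$. Indeed, for $i<j$ it is the homotopy fibre of the inclusion of the wedge in the product, which is the join $S^1\ast S^1$.

There is a map $L\to B_{ij}$ which includes the $i$-th and $j$-th spheres and collapses the others. It induces $\langle x_ix_j,-\rangle$ on $\pi_3$. It is covered by a map $Z_L\to Z_{ij}$ which is equivariant for the projection $T\to T_{ij}$. Choose a homotopy equivalence $Z_{ij}\to S^3$ of the appropriate sign which equals $1$ on the base orbit. This is possible because $\dim T_{ij}\leq2$. Let $g_{ij}:Z_L\to S^3$ be the composite.

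By equivariance, $g_{ij}^\sharp$ factors as
\[
Z_L\longrightarrow Z_{ij}\longrightarrow\Map(T_{ij},S^3)\longrightarrow\Map(T,S^3).
\]
Therefore
\[
o(g_{ij},\gamma)=\langle x_ix_j,\gamma\rangle\,(\iota_3+e_{ij}),
\]
where $e_{ij}$ does not depend on $\gamma$ and comes from $\pi_3(\Map_\ast(T_{ij},S^3))$. This last group is $\pi_4(S^3)$ or $\pi_4(S^3)^{\oplus2}\oplus\pi_5(S^3)$. Hence $2e_{ij}=0$.

Put $g=\prod_{i\leq j}g_{ij}^{\,q_{ij}}$, with the factors in any order. Then
\[
o(g,\gamma)=\langle q,\gamma\rangle\,\iota_3+\sum_{i\leq j}\langle q_{ij}x_ix_j,\gamma\rangle\,e_{ij}.
\]
If $\gamma$ attaches a $4$-cell of $K$, then by Lemma \ref{relationlemma} the first coefficient is zero and the others are even. So $g$ extends over $Z_K$. On $\pi_3(Z_L)$ it induces $\langle q,-\rangle$, which is onto because $\gcd(q_{ij})=1$.
\end{proof}

The next lemma is a variant of the retraction criterion in \cite{The}. We give a direct proof, since our map to $S^3$ is defined only on the punctured manifold. We use Mather's first cube theorem \cite{Mat}: in a commutative cube whose top and bottom faces are homotopy pushouts, if the two side faces containing the initial vertex are homotopy pullbacks, then so are the other two.

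\begin{lemma}\label{criterionlemma}
Let $U$ be a simply connected closed smooth manifold of dimension $m\geq6$, and let $A=S^3\times D^{m-3}$ be embedded in $U$. Suppose that a map $g:\overline U\to S^3$ sends the class of the core of $A$ in $\pi_3(U)\cong\pi_3(\overline U)$ to a generator. Then the top cell of $U$ is inert.
\end{lemma}
\begin{proof}
Let $W$ be the closure of $U\setminus A$, and let $\Delta=\{\ast\}\times D^{m-3}\subseteq A$. After an isotopy, the ball removed from $U$ lies in the interior of $A$ and misses $\Delta$. So $W\cup\Delta\subseteq\overline U$. After a homotopy, $g$ sends $\Delta$ to the base point.

On $\partial W=S^3\times S^{m-4}$, the map $g$ has degree $\pm1$ on each slice $S^3\times\{w\}$. Hence $(g,\mathrm{pr}_2)$ is a self-equivalence of $\partial W$, and $\partial\Delta\to\partial W\stackrel{g}{\to}S^3$ is a homotopy fibration. Let $F$ be the homotopy fibre of $g|_W$, and map $\partial\Delta$ to $F$ using constant paths. Both squares of the commutative diagram
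\[
\xymatrix{
F\ar[d] & \partial\Delta\ar[l]\ar[r]\ar[d] & \Delta\ar[d]\\
W & \partial W\ar[l]\ar[r] & A
}
\]
are then homotopy pullbacks.

Let $Y$ be the homotopy pushout of the top row. That of the bottom row is $U$, and the induced map $Y\to U$ has image in $W\cup\Delta$. By the cube theorem, the homotopy pullback of $Y\to U\leftarrow A$ is $\Delta$, which is contractible. So $\pi_\ast(A)\oplus\pi_\ast(Y)\to\pi_\ast(U)$ is an isomorphism, and loop multiplication gives a homotopy equivalence
\[
\Omega S^3\times\Omega Y\longrightarrow\Omega U .
\]
Here $S^3\simeq A$ may be taken to be a slice of $\partial W$. Both factors therefore map through $\Omega\overline U$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{inertprop}]
We compare the top cells of $M$ and $Z$, in the manner of \cite[Theorem 2.1]{BCHST}. The projection $Z\to M$ is a composite of circle bundles whose total spaces are simply connected and of dimension at least $7$. In each of them the preimage of a closed ball is a tubular neighbourhood of a circle. This circle is null homotopic, hence isotopic to a small circle, so the neighbourhood lies in a closed ball. By induction, the preimage in $Z$ of the ball removed from $M$ lies in a ball. Thus we may assume that
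\[
\overline Z\subseteq Z|_{\overline M}\simeq Z_K .
\]

The inclusions of both subspaces in $Z$ are isomorphisms on $\pi_3$. So Lemma \ref{retractlemma} gives a map $\overline Z\to S^3$ which is onto on $\pi_3$. Choose a class which maps to a generator. As $\dim Z\geq8$, it is represented by an embedded $3$-sphere, and every vector bundle over $S^3$ is trivial. By Lemma \ref{criterionlemma}, the top cell of $Z$ is inert.

It follows that $\Omega Z\to\Omega M$ factors up to homotopy through $\Omega\overline Z$, and so through $\Omega\overline M$. The same is true of the circles in the equivalence $(S^1)^\ell\times\Omega Z\to\Omega M$ of (\ref{covereq}). Hence this equivalence factors through $\Omega\overline M$.
\end{proof}

\section{Proof of Theorem \ref{rigidthm}}\label{sec: pf2}
By \cite{Wal, Jup} we can write
\[
M\cong M_1\mathbin{\#}t(S^3\times S^3),\qquad M'\cong M_1'\mathbin{\#}t(S^3\times S^3),
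\]
with $b_3(M_1)=b_3(M_1')=0$. The rings $H^\ast(M_1)$ and $H^\ast(M_1')$ are the even parts of $H^\ast(M)$ and $H^\ast(M')$, so they are isomorphic.

We may assume that the manifolds are smooth. Indeed, the Spivak fibration of $M_1$ has a vector bundle reduction, since $M_1$ has only even cells and the homotopy fibre of the map from $BO$ to the classifying space of stable spherical fibrations has $\pi_1=\pi_3=\pi_5=0$. The resulting surgery obstruction is a Kervaire invariant. It can be removed by connected sum with a suitably framed $S^3\times S^3$. So $M_1$, and likewise $M_1'$, has the homotopy type of a closed smooth manifold.

Let $K$, $f$ and $f'$ be given by Proposition \ref{attachprop} for $M_1$ and $M_1'$.

\subsection{Case I: $t\geq1$}
The manifolds $M$ and $M'$ are obtained, up to homotopy, by attaching a $6$-cell to $K\vee\bigvee_{2t}S^3$ along $f+w$ and $f'+w$. Here $w$ is the attaching map of the top cell of $\#t(S^3\times S^3)$. The two classes have the same image under $\hur$. Applying Lemma \ref{criterionlemma} to the collapse and projection $M\to S^3\times S^3\to S^3$, we see that the top cell of $M$ is inert. So $\Omega M\simeq\Omega M'$ by Lemma \ref{exchangelemma}.

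\subsection{Case II: $t=0$ and $b_2(M)\neq1$}
If $Sq^2$ is injective on $H^2(M;\FF_2)$, then $M\simeq M'$ by Proposition \ref{attachprop}. Otherwise $b_2(M)\geq2$, and the top cell of $M$ is inert by Proposition \ref{inertprop}. Again Lemma \ref{exchangelemma} gives $\Omega M\simeq\Omega M'$.

\subsection{Case III: $t=0$ and $b_2(M)=1$}
Choose generators $x\in H^2(M)$ and $y\in H^4(M)$ with $x^2=ky$ and $k\geq0$. Let $Z\to M$ be the circle bundle with Chern class $x$. Then $\pi_3(Z)\cong\pi_3(M)\cong\ZZ/k$. We show that $Z$ is the total space of a homotopy fibration over $S^4$ with fibre $S^3$. Compare \cite[Lemma 5.1]{H1}, where this is deduced from a theorem of Jiang \cite{Jia}.

Embed a $2$-sphere which generates $H_2(M)$, and let $W$ be the complement of an open tubular neighbourhood. By general position and duality, $W$ is simply connected, has the homology of $S^2$, and satisfies $H_2(W)\cong H_2(M)$. The normal bundle has a nowhere zero section, and the resulting push-off $S^2\to W$ is a homotopy equivalence.

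Now take preimages in $Z$. The sphere becomes a $3$-sphere, and its normal bundle can be trivialized so that the section is constant. The preimage of the push-off is a slice $S^3\times\{w\}$, and it includes into the preimage of $W$ by a homotopy equivalence. Hence $Z$ is the homotopy pushout of
\[
S^3\xleftarrow{\ \mathrm{pr}_1\ }S^3\times S^3\xrightarrow{\ \theta\ }S^3,
\]
where $\theta$ has degree $\pm1$ on the first factor. Map this diagram to $\ast\leftarrow S^3\to\ast$ using $\mathrm{pr}_2$. Both squares are homotopy pullbacks, so the cube theorem gives a homotopy fibration $S^3\to Z\to S^4$.

By (\ref{covereq}) and Proposition \ref{modelprop},
\[
\Omega M\simeq S^1\times\Omega P_k .
\]
The integer $k$ is determined by the cohomology ring. This completes the proof of Theorem \ref{rigidthm}. \qed

\subsection{Sharpness}

\begin{example}\label{torsionex}
Torsion cannot be allowed. Let $M$ and $M'$ be obtained from the spin manifolds $\CP^3$ and $S^2\times S^4$ by surgery on a $2$-sphere representing three times a generator of $H_2$. Both are simply connected, with $H_2\cong\ZZ/3$ and Euler characteristic $2$. So their reduced integral cohomology is $\ZZ/3$, $\ZZ/3$ and $\ZZ$ in degrees $3$, $4$ and $6$, and all products in it vanish. The two rings are thus isomorphic.

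The mod $3$ generator in degree $2$ extends over the trace of each surgery. Hence its cube is nonzero on $M$ and zero on $M'$, and by Poincar\'e duality the same holds for its square. The Adams--Hilton model then shows that $H_2(\Omega M;\FF_3)$ has dimension $2$, while $H_2(\Omega M';\FF_3)$ has dimension $3$.
\end{example}

\begin{example}\label{dimex}
The dimension cannot be increased. Let $M$ be the unit sphere bundle of the complex rank $2$ bundle over $\CP^2$ with Chern classes $x$ and $x^2$. By the Gysin sequence and Poincar\'e duality, it has the cohomology ring of $S^2\times S^5$. By Subsection \ref{subsec: d=1}, its pullback to $S^5$ is $SU(3)$. So $\pi_4(M)=0$, whereas $\pi_4(S^2\times S^5)\cong\ZZ/2$. In dimension $8$ the group $\pi_4$ distinguishes $SU(3)$ from $S^3\times S^5$. Products of the $7$-dimensional pair with $S^j$, $j\geq2$, give examples in all remaining dimensions.
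\end{example}

\end{document}
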